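# Identifiability of Infinite Normal Mixture Models With Nonignorable Missing Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the chance of observing an outcome depends on its own value, the outcome distribution need not be determined by the data. Miao, Ding and Geng (2016) proved that finite normal mixtures are identifiable without an instrumental variable if the link function of the missing mechanism meets two tail conditions. We let the mixing distribution be arbitrary, with component variances bounded away from zero. For this nonparametric model we give a necessary and sufficient condition on the link. The model is identifiable under every Robit link and under the Laplace, log-log and complementary log-log links, but not under the Probit or Logistic link. Under the Probit link we find a sharp tail condition on the mixing distribution that restores identifiability. Under the Logistic link we show that identification fails for only countably many intercepts, given the outcome density and a nonzero slope. We also weaken the known conditions for finite mixtures, and treat mechanisms whose coefficients vary freely across latent groups.

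**Keywords:** Entire function; Logistic model; Missing not at random; Nonparametric mixture; Probit model; Robit model; Selection model.

## 1. Introduction

An outcome is missing not at random when its value affects whether it is recorded, even after conditioning on what is observed (Rubin, 1976). Selection models describe such data through an outcome distribution and a response probability (Heckman, 1979). The data reveal only the product of the two, so inference must start by showing that the factors can be separated.

Miao, Ding and Geng (2016), henceforth MDG, studied response probabilities $F(\alpha+\beta y)$ with a known link $F$. They showed that a normal outcome is identifiable if the left tail of $F$ is not exponential (their Theorem 1), and that finite normal mixtures are identifiable under a further condition on the right tail (their Theorem 4). Their conditions are only sufficient. They hold for the Probit and Robit links and fail for the Logistic link. MDG also showed by example that an unrestricted outcome distribution is not identifiable.

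Other work uses an instrumental variable (Wang, Shao and Kim, 2014; Beppu and Morikawa, 2024), a generalized linear outcome model (Cui, Guo and Yang, 2017), or restrictions on how the respondents' distribution varies with covariates (Morikawa and Kim, 2021). Beppu et al. (2022) give necessary and sufficient conditions under the Logistic link when the respondents follow a finite exponential-family mixture. Sportisse et al. (2021) study finite mixtures with group-specific mechanisms. Each of these results needs a finite-dimensional outcome family or variation in covariates. The closest nonparametric idea we know comes from the study of publication bias, where the smoothness of a normal convolution exposes jumps and kinks in a selection function (Faridani, 2024). That argument does not apply to smooth links.

In this paper we determine exactly which links identify an infinite normal mixture, using neither instruments nor covariates. Section 2 shows that the conditions of MDG do not suffice for this model. Section 3 contains the main result, Theorem 1, and applies it to the standard links. Section 4 sharpens Theorems 1 and 4 of MDG in their original setting. Section 5 examines the Probit and Logistic links, and Section 6 considers group-specific mechanisms. Section 7 discusses limitations. All proofs are in the Supplementary Materials that follow the references.

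## 2. Potential Difficulty for Infinite Mixtures

Let $Y$ have density $f$, and let $R$ equal $1$ if $Y$ is observed and $0$ otherwise. A *link* is a continuous, strictly increasing distribution function $F$ on $\mathbb R$. We assume
$$P(R=1\mid y)=F(\alpha+\beta y) \tag{1}$$
with $F$ known. The law of the data is determined by the observed density
$$p(y)=f(y)F(\alpha+\beta y).$$
Two triples $(f,\alpha,\beta)$ are *equivalent* if they give the same $p$. A triple is *identified within* a class of densities $\mathcal C$ if no other triple with density in $\mathcal C$ is equivalent to it. The class is *identifiable* if all of its triples are identified within it.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $Z,Z'$ for independent standard normal variables. We consider four classes, $\mathcal N_1\subset\mathcal N_{\rm fin}\subset\mathcal N\subset\mathcal E$:

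- $\mathcal N_1$ consists of the normal densities.
- $\mathcal N_{\rm fin}$ consists of the finite normal mixtures, with any number of components.
- $\mathcal N$ consists of the densities of $U+SZ$, where $(U,S)$ is independent of $Z$ and has any joint distribution in which $S$ is bounded below by some positive constant.
- $\mathcal E$ consists of the strictly positive densities that extend to entire functions on $\mathbb C$.

Absorbing the excess variance into $U$ shows that $\mathcal N$ is also the class of densities of $U+\sigma Z$, with $U$ arbitrary and $\sigma>0$ unknown. No moments of $U$ are required. Our target is the density $f$. For finite mixtures, $f$ determines the components (Teicher, 1963). For infinite location-scale mixtures, recovering the mixing distribution from $f$ is a separate problem (Nguyen and Nguyen, 2026).

**Example 1.** Let $\tau>0$, $s^2=1+\tau^2$ and $\beta=\tau/s$.

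Model 1.1: $Y=\tau Z'+Z$ and $P(R=1\mid y)=\Phi(\beta y)$.

Model 1.2: $Y=\tau|Z'|+Z$ and $P(R=1\mid y)=\Phi(0)$.

The second outcome has the skew-normal density $2s^{-1}\phi(y/s)\Phi(\beta y)$ (Azzalini, 1985; Henze, 1986). The two models are therefore equivalent, although the Probit link satisfies both conditions of MDG.

**Example 2.** For any $\beta$, let $Y\sim\frac12N(0,1)+\frac12N(-\beta,1)$ and $\operatorname{logit}P(R=1\mid y)=\beta^2/2+\beta y$. Then $p=\phi/2$ for every $\beta$, so knowing the sign of $\beta$ does not help. This reflects the familiar exponential tilting between respondents and nonrespondents (Kim and Yu, 2011).

These failures turn out to come from a special analytic property of the two links.

## 3. Infinite Normal Mixtures With Nonignorable Missing Data

### 3.1 Identifiability without covariates

For a class $\mathcal C$, define its set of quotients
$$\mathcal Q(\mathcal C)=\{Cg/h:\ C>0,\ g,h\in\mathcal C\}.$$
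The set $\mathcal Q(\mathcal E)$ consists exactly of the positive functions on $\mathbb R$ that extend meromorphically to $\mathbb C$ (Lemma A.2). It contains $\mathcal Q(\mathcal N)$.

**Condition I.** The link $F$ does not belong to $\mathcal Q(\mathcal C)$.

**Condition II.** For every $c\in\mathbb R$, the function $z\mapsto F(c+z)/F(c-z)$ does not belong to $\mathcal Q(\mathcal C)$.

Condition II implies Condition I.

**Theorem 1.** Let $\mathcal C$ be $\mathcal N$ or $\mathcal E$. Suppose $f\in\mathcal C$ and the missing mechanism is (1), with any link $F$. Then

(a) $|\beta|$ is identifiable if and only if Condition I holds, and in that case each observed density arises from at most two triples;

(b) when $\beta$ is known to be positive, or known to be negative, $(f,\alpha,\beta)$ is identifiable if and only if Condition I holds;

(c) without knowledge of the sign, $(f,\alpha,\beta)$ is identifiable if and only if Condition II holds.

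The three parts parallel Theorem 1 of MDG, with a nonparametric class in place of a single normal density and with equivalences in place of sufficient conditions. The key step is that one pair of equivalent models with different values of $|\beta|$ forces $F$ itself to be a quotient of two members of $\mathcal C$. All that then remains to check is reflection about a point.

Recall that the Robit link is the $t$ distribution function $T_\nu$, with $\nu>0$. The Laplace link is the distribution function with density $e^{-|z|}/2$. The log-log link is $\exp(-e^{-z})$, and the complementary log-log link is $1-\exp(-e^z)$.

**Corollary 1.**

(a) Under the Robit and Laplace links, $\mathcal E$ is identifiable, and hence so is $\mathcal N$. If $\beta\ne0$, the Robit parameter $\nu$ may be unknown and is also identified.

(b) Under the log-log and complementary log-log links, $\mathcal N$ is identifiable.

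(c) Under the Probit and Logistic links, $\mathcal N$ is not identifiable, even when the sign of $\beta$ is known.

The Laplace and complementary log-log links have exponential left tails, so the conditions of MDG do not give full identifiability for them even with a single normal outcome. Part (a) extends their Corollary 1 from normal densities to all of $\mathcal E$.

**Example 3.** Let $F(z)=(1+e^{-z})^{-a}$ with $a>0$ not an integer. Its logarithmic derivative $a/(1+e^z)$ has the noninteger residue $-a$ at $i\pi$, so $F$ is not meromorphic and Condition I holds. Condition II fails because $F(z)/F(-z)=e^{az}$. Thus the two conditions are distinct.

### 3.2 Identifiability with covariates

With fully observed covariates $X$, Theorem 1 applies conditionally on $X=x$.

**Corollary 2.** Let $\mathcal C$ be $\mathcal N$ or $\mathcal E$, and let Condition II hold. Suppose $f(\cdot\mid x)\in\mathcal C$ for every $x$ and
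$$P(R=1\mid x,y)=F\{\alpha(x)+\beta(x)y\}.$$
Then $f(\cdot\mid x)$, $\alpha(x)$ and $\beta(x)$ are identified for almost every $x$.

No exclusion restriction is imposed, and the dependence on $x$ is unrestricted.

## 4. Normal and Finite Normal Mixture Models

Theorem 4 of MDG assumes the following two conditions.

**Condition A.** For every $\delta>0$, $F(z)e^{-\delta z}$ tends to $0$ or $\infty$ as $z\to-\infty$.

**Condition B.** For all $\theta_0\in\mathbb R$, $\theta_1>0$, and $\delta_1,\delta_2\ge0$ not both zero, $|F(\theta_0+\theta_1z)-F(z)|e^{\delta_1z^2+\delta_2z}$ tends to $0$ or $\infty$ as $z\to+\infty$.

We use two weaker conditions.

**Condition A′.** There are no $C,\delta>0$ with $F(z)\sim Ce^{\delta z}$ as $z\to-\infty$.

**Condition B′.** There are no $C>0$ and $a,b\in\mathbb R$ with $1-F(z)\sim Ce^{-az^2-bz}$ as $z\to+\infty$.

**Theorem 2.** Suppose the missing mechanism is (1). Then

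(a) $\mathcal N_1$ is identifiable if and only if there are no $c,\delta$ such that $F(c+z)=e^{\delta z}F(c-z)$ for all $z$;

(b) $\mathcal N_{\rm fin}$ is identifiable if and only if $F(c+qz)/F(c+z)\notin\mathcal Q(\mathcal N_{\rm fin})$ for all $c\in\mathbb R$ and $q\in[-1,1)$;

(c) $\mathcal N_{\rm fin}$ is identifiable if Condition A′ holds together with at least one of the following: Condition B′; Condition I for $\mathcal N$; unboundedness of $z^{-1}\log F(z)$ as $z\to-\infty$.

Condition A implies A′, and Condition B implies B′. For continuous links, part (a) therefore contains Theorem 1(c) of MDG, and part (c) contains their Theorem 4. In particular, no condition on the right tail is needed if $F$ is not meromorphic or has a left tail lighter than every exponential.

## 5. Probit and Logistic Missing Mechanisms

Both links fail Condition I, but in very different ways. Let $\mathcal B$ be the class of continuous positive densities with $\log\{f(y)/f(-y)\}=o(y^2)$ as $y\to+\infty$.

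**Theorem 3.** Let $F=\Phi$. Then

(a) $\mathcal B$ is identifiable, and $\beta|\beta|=2\lim_{y\to+\infty}y^{-2}\log\{p(y)/p(-y)\}$;

(b) $\mathcal B$ contains every finite mixture of $t$ densities, and every member of $\mathcal N$ that has a representation with $E\exp(tU^2)<\infty$ for all $t>0$;

(c) for each fixed $t>0$, the class of densities of $U+Z$ with $E\exp(tU^2)<\infty$ is not identifiable, and no triple with $\beta\neq0$ is identified within $\mathcal N$.

Part (a) is an identification-at-infinity argument, in the spirit of Chamberlain (1986) and of the tail comparisons in MDG. Parts (b) and (c) locate the threshold: locations with tails lighter than every normal tail are permitted, and normal tails of any given variance are not.

For the Logistic link, write $\xi(y)=e^{-\alpha-\beta y}$.

**Theorem 4.** Let $F(z)=1/(1+e^{-z})$ and $\beta\ne0$.

(a) Suppose $f\in\mathcal E$ does not vanish at $(i\pi-\alpha)/\beta$. The triple $(f,\alpha,\beta)$ is identified within $\mathcal E$ if and only if no odd integer $m\ne1$ satisfies
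$$E\left\{\frac{1+\xi(Y)^m}{1+\xi(Y)}\right\}=1. \tag{2}$$
At most one such $m$ exists. If it does, there is exactly one other equivalent triple, with coefficients $(m\alpha,m\beta)$.

(b) For each $f\in\mathcal E$, the triple $(f,\alpha,\beta)$ is identified within $\mathcal E$ for all but countably many $\alpha$.

(c) Suppose $f\in\mathcal N_{\rm fin}$ has a component whose variance is shared by no other component. The triple is identified within $\mathcal N_{\rm fin}$ if and only if $E\exp(\alpha+\beta Y)\ne1$.

For one component, the condition in (c) is $\alpha+\beta\mu+\beta^2\sigma^2/2\ne0$, as in Corollary 2 of MDG. Sportisse et al. (2021) also use distinct variances under the Logistic link; part (c) gives the exact exceptional set for mechanism (1).

MDG found the Logistic link less identifiable than the Probit link. For infinite mixtures the order is reversed. A nonignorable Probit model is never identified within $\mathcal N$, whereas a nonignorable Logistic model is identified for almost every intercept.

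## 6. Latent Monotone Missing Mechanisms

Now let a latent group $G\in\{1,\ldots,K\}$ have probabilities $\pi_k>0$, with $K$ unknown. Let $Y$ have density $f_k$ in group $k$, and suppose
$$P(R=1\mid y,G=k)=F(\alpha_k+\beta_ky). \tag{3}$$
MDG showed that (3) can fail to be identifiable. Their Theorem 6 therefore makes $(\alpha_k,\beta_k)$ a known function of the group mean, the group variance and two common parameters. The next result removes that restriction for two links. Identification is understood up to relabelling of the groups.

**Theorem 5.** Suppose the missing mechanism is (3).

(a) Let $F$ be the Probit link or a given Robit link, and let $f_k$ be $N(\mu_k,\sigma_k^2)$ with distinct pairs $(\mu_k,\sigma_k)$. Then $K$ and all $(\mu_k,\sigma_k,\beta_k)$ are identified. So is $(\pi_k,\alpha_k)$ when $\beta_k\neq0$, and so is $\pi_kF(\alpha_k)$ when $\beta_k=0$. All parameters are identified if and only if at most one $\beta_k$ is zero.

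(b) Let $F$ be a given Robit link. Let the $f_k\in\mathcal E$ be arbitrary, and let the pairs $(\alpha_k,\beta_k)$ be distinct with $\beta_k>0$. Then $K$ and all $(\pi_k,f_k,\alpha_k,\beta_k)$ are identifiable.

The Probit case of (a) overlaps with the sufficient conditions of Sportisse et al. (2021), and is related to the identifiability of skew-normal mixtures (Murray, Browne and McNicholas, 2017). In (b), the missing mechanism alone separates nonparametric components of a univariate outcome.

## 7. Discussion

A parametric outcome model is not needed for identification under a nonignorable mechanism. For most standard links it is enough that the outcome contains some independent normal noise, of unknown size.

This conclusion relies on the exact form of the link, and it does not imply stable estimation. For every link, the densities proportional to $\phi(y)F(-y)$ and $\phi(y)F(y)$ are equivalent under the respective mechanisms $F(y)$ and $F(-y)$. Since $\mathcal N$ is dense in total variation among all densities, no estimator of $\beta$ is uniformly consistent over $\mathcal N$. Rates over restricted subclasses remain to be studied.

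Three further questions are left open. We do not know whether Condition A′ alone suffices for $\mathcal N_{\rm fin}$. We have an intrinsic description of $\mathcal Q(\mathcal E)$ but not of $\mathcal Q(\mathcal N)$. Finally, Theorem 5 is confined to Probit and Robit links, and we treat $t$ mixtures only under the Probit link.

## References

Azzalini, A. (1985). A class of distributions which includes the normal ones. *Scand. J. Statist.* 12, 171–178.

Beppu, K., Choi, J., Morikawa, K. and Im, J. (2022). Identification enhanced generalised linear model estimation with nonignorable missing outcomes. arXiv:2204.10508.

Beppu, K. and Morikawa, K. (2024). Verifiable identification condition for nonignorable nonresponse data with categorical instrumental variables. arXiv:2304.02270.

Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *J. Econometrics* 32, 189–218.

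Cui, X., Guo, J. and Yang, G. (2017). On the identifiability and estimation of generalized linear models with parametric nonignorable missing data mechanism. *Comput. Statist. Data Anal.* 107, 64–80.

Faridani, S. (2024). Testing for underpowered literatures. arXiv:2406.13122.

Heckman, J. J. (1979). Sample selection bias as a specification error. *Econometrica* 47, 153–161.

Henze, N. (1986). A probabilistic representation of the 'skew-normal' distribution. *Scand. J. Statist.* 13, 271–275.

Jessen, B. and Wintner, A. (1935). Distribution functions and the Riemann zeta function. *Trans. Amer. Math. Soc.* 38, 48–88.

Kim, J. K. and Yu, C. L. (2011). A semiparametric estimation of mean functionals with nonignorable missing data. *J. Amer. Statist. Assoc.* 106, 157–165.

Miao, W., Ding, P. and Geng, Z. (2016). Identifiability of normal and normal mixture models with nonignorable missing data. *J. Amer. Statist. Assoc.* 111, 1673–1683. Numbering follows arXiv:1509.03860.

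Morikawa, K. and Kim, J. K. (2021). Semiparametric optimal estimation with nonignorable nonresponse data. *Ann. Statist.* 49, 2991–3014.

Murray, P. M., Browne, R. P. and McNicholas, P. D. (2017). Hidden truncation hyperbolic distributions, finite mixtures thereof, and their application for clustering. arXiv:1707.02247.

Nguyen, N. N. and Nguyen, X. (2026). Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

Ostrowski, A. (1946). Sur les relations algébriques entre les intégrales indéfinies. *Acta Math.* 78, 315–318.

Rubin, D. B. (1976). Inference and missing data. *Biometrika* 63, 581–592.

Sportisse, A., Marbac, M., Laporte, F., Celeux, G., Boyer, C., Josse, J. and Biernacki, C. (2021). Model-based clustering with missing not at random data. arXiv:2112.10425, and accompanying note.

Teicher, H. (1963). Identifiability of finite mixtures. *Ann. Math. Statist.* 34, 1265–1269.

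Wang, S., Shao, J. and Kim, J. K. (2014). An instrumental variable approach for identification and estimation with nonignorable nonresponse. *Statist. Sinica* 24, 1097–1116.

## Supplementary Materials

We first establish six lemmas. Write $\mathcal C^+$ for the positive multiples of members of $\mathcal C$. Tildes mark the parameters of a second model, and affine changes of variable are always nonconstant.

**Lemma A.1.** A function $g$ belongs to $\mathcal N^+$ if and only if it is integrable and
$$g(y)=e^{-\lambda y^2}\int e^{yv}\,\mu(dv) \tag{A.1}$$
for some $\lambda>0$ and some nonzero finite measure $\mu$. Every such $g$ is bounded on $\mathbb R$, satisfies $\log g(y)=O(1+y^2)$, and extends to an entire function with $O(r^2)$ zeros in $|z|\le r$.

The sets $\mathcal N_{\rm fin}^+$, $\mathcal N^+$ and $\mathcal E^+$ are closed under sums, affine changes of variable and multiplication by normal densities. The first two are closed under products.

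*Proof.* Expanding the square in $g(y)=\int e^{-(y-u)^2/(2\sigma^2)}H(du)$ gives (A.1), with $\lambda=1/(2\sigma^2)$ and $v=u/\sigma^2$. This step is reversible, and by Tonelli's theorem $g$ is integrable exactly when $H$ is finite.

The integral defines an entire function with $|g(x+iy)|\le H(\mathbb R)e^{y^2/(2\sigma^2)}$. This gives boundedness on $\mathbb R$ and, by Jensen's formula, the count of zeros. Restricting $H$ to a bounded set of positive mass gives the lower bound on $\log g$.

In $\mathcal N^+$, a sum is handled by passing to the smaller value of $\sigma$. A product is integrable and has the form (A.1), with the two measures convolved. The other closure properties are immediate. ∎

**Lemma A.2.** Let $\mathcal C$ be $\mathcal N_{\rm fin}$, $\mathcal N$ or $\mathcal E$.

(a) $\mathcal Q(\mathcal C)$ is closed under products, reciprocals and affine changes of variable. The set $\mathcal Q(\mathcal E)$ consists of the positive functions on $\mathbb R$ with a meromorphic extension to $\mathbb C$.

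(b) If $\rho\in\mathcal Q(\mathcal C)$ takes values both above and below $1$, then $\rho=f/\tilde f$ for some densities $f,\tilde f\in\mathcal C$.

*Proof.* (a) Members of $\mathcal Q(\mathcal E)$ are clearly meromorphic. Conversely, let $\rho$ be meromorphic, and finite and positive on $\mathbb R$. Choose an entire $h$ whose zeros are the poles of $\rho$, with multiplicity. Then $g_2(z)=h(z)\overline{h(\bar z)}$ and $g_1=\rho g_2$ are entire and positive on $\mathbb R$.

There is a real entire function $H$ with $H(y)\ge y^2+\log\{g_1(y)+g_2(y)\}$ on $\mathbb R$: take $H(y)=C+\sum_{k\ge1}(y/k)^{2n_k}$, with $C$ large and integers $n_k\ge k$ increasing fast enough. Then $g_1e^{-H},g_2e^{-H}\in\mathcal E^+$, so $\rho\in\mathcal Q(\mathcal E)$. The closure properties follow from this description and from Lemma A.1.

(b) Write $\rho=g_1/g_2$ with $g_1,g_2\in\mathcal C^+$. The function $g_1-g_2$ is continuous, integrable and takes both signs. Hence there are concentrated normal densities $h_+,h_-$ with
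$$\int h_+(g_1-g_2)>0>\int h_-(g_1-g_2).$$
Some convex combination $h$ of them satisfies $\int hg_1=\int hg_2$. Dividing $hg_1$ and $hg_2$ by this common value gives $f$ and $\tilde f$. ∎

The next lemma uses the classical device of infinite convolution (Jessen and Wintner, 1935).

**Lemma A.3.** Let $\mathcal C$ be $\mathcal N$ or $\mathcal E$. If $\rho\in\mathcal Q(\mathcal C)$, $\rho(0)=1$ and $|q|<1$, then $\prod_{j\ge0}\rho(q^jz)\in\mathcal Q(\mathcal C)$.

*Proof.* Write $\rho=g/h$ with $g,h\in\mathcal C^+$ and $g(0)=h(0)=1$. On compact subsets of $\mathbb C$ we have $g(q^jz)=1+O(|q|^j)$. So $\prod_jg(q^jz)$ is entire and positive on $\mathbb R$, and the same holds for $h$. By Lemma A.2(a), this settles the case $\mathcal C=\mathcal E$.

Let $\mathcal C=\mathcal N$. By (A.1), $g(z)=e^{-\lambda z^2}M(z)$, where $M(z)=Ee^{zV}$ for some random variable $V$. The function $M$ is smooth, $M(0)=1$, and $M(z)\le Ce^{\lambda z^2}$ on $\mathbb R$. Hence $\log M(z)\le L(|z|+z^2)$ for some constant $L$.

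Let $V_0,V_1,\ldots$ be independent copies of $V$. For real $z$, Jensen's inequality gives
$$E\exp\Big(|z|\sum_j|q|^j|V_j|\Big)\le\big(Ee^{|z||V|}\big)^{1/(1-|q|)}<\infty .$$
So $W=\sum_jq^jV_j$ converges almost surely. By dominated convergence,
$$Ee^{zW}=\prod_jM(q^jz)\le\exp\left\{\frac{L|z|}{1-|q|}+\frac{Lz^2}{1-q^2}\right\}.$$
For all large $\Lambda$, the function
$$e^{-\Lambda z^2}\prod_jg(q^jz)=\exp\left\{-\Big(\Lambda+\frac{\lambda}{1-q^2}\Big)z^2\right\}Ee^{zW}$$
is therefore integrable and of the form (A.1), so it lies in $\mathcal N^+$. Apply the same argument to $h$, with a common $\Lambda$, and divide. ∎

For $c\in\mathbb R$ and $q\in[-1,1)$, define
$$\rho_{c,q}(z)=\frac{F(c+qz)}{F(c+z)}.$$

**Lemma A.4.**

(a) Let $(f,\alpha,\beta)$ and $(\tilde f,\tilde\alpha,\tilde\beta)$ be distinct equivalent triples with continuous positive densities, labelled so that $|\tilde\beta|\le|\beta|$. Then $\beta\ne\tilde\beta$, so $q=\tilde\beta/\beta\in[-1,1)$. Moreover, for some $c$,
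$$f(y)/\tilde f(y)=\rho_{c,q}(\alpha+\beta y-c).$$

(b) Let $\mathcal C$ be $\mathcal N_{\rm fin}$, $\mathcal N$ or $\mathcal E$. If $\rho_{c,q}\in\mathcal Q(\mathcal C)$, then there are $f,\tilde f\in\mathcal C$ such that $(f,c,1)$ and $(\tilde f,c,q)$ are equivalent.

*Proof.* (a) Suppose $\beta=\tilde\beta$. If $\alpha<\tilde\alpha$, then $f>\tilde f$ everywhere, which is impossible for two densities. By symmetry $\alpha=\tilde\alpha$, and then $f=\tilde f$, a contradiction.

Thus the lines $\alpha+\beta y$ and $\tilde\alpha+\tilde\beta y$ cross, at some height $c$. With $z=\alpha+\beta y-c$, we have $\tilde\alpha+\tilde\beta y=c+qz$, which gives the formula.

(b) The function $\rho_{c,q}$ is below $1$ for $z>0$ and above $1$ for $z<0$. By Lemma A.2(b), $\rho_{c,q}=f/\tilde f$, that is, $f(y)F(c+y)=\tilde f(y)F(c+qy)$. ∎

Let $\mathcal G$ be the real linear span of the functions $e^{-ay^2+by}$ with $a,b\in\mathbb R$. It is an integral domain closed under differentiation. Let $\mathbb K$ be its field of fractions.

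**Lemma A.5.** The functions $e^{-ay^2+by}$ are linearly independent. Every nonzero $r\in\mathbb K$ satisfies $r(y)\sim C_\pm e^{-ay^2+b_\pm y}$ as $y\to\pm\infty$, with $C_\pm\ne0$ and the same $a$ at both ends.

*Proof.* In a nontrivial combination, consider the terms with the smallest $a$. Among them, the term with the largest $b$ dominates the whole sum at $+\infty$, and the term with the smallest $b$ dominates at $-\infty$. Apply this to the numerator and denominator of $r$. ∎

**Lemma A.6.** Let $u_j(y)=F(a_j+b_jy)$ for $j=1,\ldots,J$, where the pairs $(a_j,b_j)$ are distinct and $b_j>0$. Suppose $g_0+\sum_{j\ge1}g_ju_j=0$ on $\mathbb R$. Then all the $g_j$ vanish identically in each of the following cases:

(a) $F=\Phi$ and every $g_j\in\mathcal G$;

(b) $F=T_\nu$ and every $g_j$ is entire.

*Proof.* (a) We use the differentiation argument of Ostrowski (1946). Suppose there is a nontrivial relation with coefficients in $\mathbb K$. Choose one involving the fewest $u_j$, and relabel and divide so that $g_1=1$.

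Each derivative $u_j'$ lies in $\mathbb K$. Differentiating thus gives a relation over $\mathbb K$ in which $u_j$ has coefficient $g_j'$, and $g_1'=0$. By minimality, every $g_j$ with $j\ge1$ is a constant $c_j$. Hence $\sum_jc_ju_j\in\mathbb K$.

As $y\to-\infty$, $u_j(y)\sim\phi(a_j+b_jy)/(b_j|y|)$. The exponents of these terms have distinct coefficient pairs $(b_j^2/2,\,a_jb_j)$, so one term dominates. Therefore $\sum_jc_ju_j\sim C|y|^{-1}e^{-ay^2+by}$ with $C\ne0$. This contradicts Lemma A.5.

(b) The density of $T_\nu$ is proportional to $(\nu+z^2)^{-m}$, where $m=(\nu+1)/2$. So $T_\nu$ is holomorphic in the strip $|\operatorname{Im}z|<\sqrt\nu$ and continues across every boundary point other than $\pm i\sqrt\nu$.

It has no meromorphic continuation to $i\sqrt\nu$. If $m$ is not an integer, its derivative has a branch point there. If $m$ is an integer, its derivative has a nonzero residue there, because the $(m-1)$th derivative of $(z+i\sqrt\nu)^{-m}$ never vanishes.

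The points $\zeta_j=(i\sqrt\nu-a_j)/b_j$ are distinct. Suppose some $g_j$ with $j\ge1$ is nonzero, and among these choose $j$ with the smallest $\operatorname{Im}\zeta_j$. The relation extends to the strip $|\operatorname{Im}y|<\operatorname{Im}\zeta_j$, and all of its other terms continue holomorphically to $\zeta_j$. Solving for $u_j$ continues it meromorphically to $\zeta_j$, a contradiction. ∎

**Proof of Theorem 1.** We first show that
$$\rho_{c,q}\in\mathcal Q(\mathcal C)\ \text{ and }\ |q|<1\quad\Longrightarrow\quad F\in\mathcal Q(\mathcal C). \tag{A.2}$$
The product $\prod_{j=0}^{n-1}\rho_{c,q}(q^jz)$ telescopes to $F(c+q^nz)/F(c+z)$. By continuity of $F$,
$$F(c+z)=F(c)\Big/\prod_{j\ge0}\rho_{c,q}(q^jz). \tag{A.3}$$
Lemmas A.3 and A.2(a) now give (A.2).

(a), (b) Suppose Condition I holds, and take two distinct equivalent triples. By Lemma A.4(a), $\rho_{c,q}\in\mathcal Q(\mathcal C)$ for some $c$, with $q=\tilde\beta/\beta$. By (A.2), $q=-1$, so $\tilde\beta=-\beta\neq0$. This identifies $|\beta|$, excludes a third equivalent triple, and identifies the triple when the sign is known.

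If Condition I fails, then $\rho_{0,1/2}\in\mathcal Q(\mathcal C)$. Lemma A.4(b) gives equivalent triples with slopes $1$ and $1/2$. Replacing $Y$ by $-Y$ gives slopes $-1$ and $-1/2$.

(c) If $F\in\mathcal Q(\mathcal C)$, then every $\rho_{c,-1}$ lies in $\mathcal Q(\mathcal C)$, so Condition II implies Condition I. Under Condition II, two distinct equivalent triples would therefore give $\rho_{c,-1}\in\mathcal Q(\mathcal C)$, which Condition II forbids. If Condition II fails, Lemma A.4(b) applies with $q=-1$. ∎

**Proof of Corollary 1.** (a) *Laplace link.* For $z>|c|$,
$$F(c+z)/F(c-z)=2e^{z-c}-e^{-2c}.$$
A meromorphic extension would equal the right side everywhere, but the right side is negative for very negative $z$. So Condition II holds for $\mathcal E$.

*Robit link.* We argue directly, so as to allow unknown $\nu$. Let $t_\nu$ be the $t$ density, and for $\operatorname{Re}z>0$ define the holomorphic function
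$$\Psi_\nu(z)=\int_0^\infty t_\nu(z+s)\,ds.$$
Then $T_\nu$ continues to the right half-plane as $1-\Psi_\nu(z)$ and to the left half-plane as $\Psi_\nu(-z)$. For $|z|>\sqrt\nu$, termwise integration of the binomial series gives $\Psi_\nu(z)=z^{-\nu}H_\nu(z^{-2})$, where $H_\nu$ is holomorphic in $|w|<1/\nu$ and $\kappa_\nu=H_\nu(0)>0$.

Suppose $fu=\tilde f\tilde u$ on $\mathbb R$, where $f,\tilde f\in\mathcal E$, $u(y)=T_\nu(\alpha+\beta y)$ and $\tilde u(y)=T_{\tilde\nu}(\tilde\alpha+\tilde\beta y)$. If $\beta=\tilde\beta=0$, integration gives $T_\nu(\alpha)=T_{\tilde\nu}(\tilde\alpha)$, and then $f=\tilde f$. Otherwise, after exchanging the models and reflecting $y$ if necessary, we may assume $\beta>0$.

The function $u$ is holomorphic off the vertical line through $y_0=-\alpha/\beta$. For large $\tau$, it has limits $u_+$ and $u_-$ at $y_0+i\tau$ from the right and the left. As $\tau\to\infty$,
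$$u_+\to1,\qquad |u_-|\sim\kappa_\nu(\beta\tau)^{-\nu}.$$
Likewise, $\tilde u$ is holomorphic off at most one vertical line. Each region cut out by these lines meets $\mathbb R$ in an interval, so $fu=\tilde f\tilde u$ holds in each region.

Let $\tau\to\infty$ through values with $f(y_0+i\tau)\ne0$. If $\tilde u$ were continuous at $y_0+i\tau$, we would get $u_+=u_-$, which is false. Hence $\tilde\beta\ne0$ and $-\tilde\alpha/\tilde\beta=y_0$. The identities $fu_\pm=\tilde f\tilde u_\pm$ now yield
$$u_+\tilde u_-=u_-\tilde u_+ .$$
If $\tilde\beta<0$, the left side tends to $1$ and the right side to $0$. So $\tilde\beta>0$, and
$$\kappa_\nu(\beta\tau)^{-\nu}\sim\kappa_{\tilde\nu}(\tilde\beta\tau)^{-\tilde\nu}.$$
This forces $\nu=\tilde\nu$ and then $\beta=\tilde\beta$. It follows that $\alpha=\tilde\alpha$ and $f=\tilde f$.

(b) For the log-log link, $\log\{F(c+z)/F(c-z)\}=2e^{-c}\sinh z$. By Lemma A.1, the logarithm of a member of $\mathcal Q(\mathcal N)$ is $O(1+z^2)$ on $\mathbb R$. So Condition II holds.

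For the complementary log-log link, suppose $F(c+z)h(z)=F(c-z)g(z)$ with $g,h\in\mathcal N^+$. This identity extends to $\mathbb C$. At $z_k=\log(2\pi k)-c+i\pi/2$, we have $F(c+z_k)=0$, while
$$F(c-z_k)=1-\exp\{-e^{2c}/(2\pi ki)\}\ne0$$
for all large integers $k$. So $g(z_k)=0$ for all large $k$, and the number of zeros of $g$ in $|z|\le r$ grows exponentially in $r$. This contradicts Lemma A.1.

(c) We have
$$\Phi(z)=e^{-z^2/2}\int_0^\infty e^{zv}\phi(v)\,dv. \tag{A.4}$$
By Lemma A.1, $\phi\Phi\in\mathcal N^+$, so $\Phi\in\mathcal Q(\mathcal N)$. The Logistic link equals $\phi(z)/\{\phi(z)+e^{-z}\phi(z)\}$, which also lies in $\mathcal Q(\mathcal N)$. Apply Theorem 1(b). ∎

**Proof of Theorem 2.** Part (b) follows at once from Lemma A.4.

(c) Suppose $\mathcal N_{\rm fin}$ is not identifiable, so that $\rho=\rho_{c,q}\in\mathcal Q(\mathcal N_{\rm fin})$ for some $c$ and $q\in[-1,1)$. Put $F_c(z)=F(c+z)$. By Lemma A.5, $\rho(z)\sim C_\pm e^{-az^2+b_\pm z}$ as $z\to\pm\infty$.

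*Case $q\le0$.* Here $\rho$ is bounded at $+\infty$, so $a\ge0$. It tends to infinity at $-\infty$, so $a\le0$. As $z\to-\infty$, $F_c(qz)$ has a positive limit, and hence $F_c(z)\sim Ce^{-b_-z}$ for some $C>0$. Since $F_c(z)\to0$, we have $b_-<0$, and Condition A′ fails.

*Case $0<q<1$.* We show that all three alternatives in (c) fail.

First, $F\in\mathcal Q(\mathcal N)$ by (A.2), so Condition I fails.

Second, $\rho(z)\to1$ as $z\to+\infty$, so $a=0$. As $\rho$ is smooth and $\rho(0)=1$, there is a constant $L$ with $|\log\rho(z)|\le L|z|$ for all $z\le0$. By (A.3), $\log F(z)=O(|z|)$ as $z\to-\infty$.

Third, $1-\rho$ is a nonzero member of $\mathbb K$, positive for $z>0$. Hence, as $z\to+\infty$,
$$D(z):=F_c(z)-F_c(qz)=F_c(z)\{1-\rho(z)\}\sim Ce^{-a_1z^2-b_1z}$$
with $C>0$. Since $D(z)\to0$, either $a_1>0$ or $a_1=0<b_1$. In both cases $D(z/q)/D(z)\to0$. Therefore
$$1-F_c(z)=\sum_{n\ge1}D(z/q^n)\sim D(z/q),$$
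and Condition B′ fails.

(a) If $\mathcal N_1$ is not identifiable, Lemma A.4(a) gives $\rho_{c,q}(z)=e^{-az^2+bz}$ for some $c$ and $q$, with $(a,b)\ne(0,0)$. If $q\ge0$, then $\rho_{c,q}$ has a finite positive limit at $+\infty$, which is impossible. So $q<0$, and $a=0$ as above. Thus $F_c(qz)=e^{bz}F_c(z)$.

Letting $z\to-\infty$ shows that $F_c(w)\sim e^{-bw}$ as $w\to-\infty$. Letting $z\to+\infty$ shows that $F_c(w)\sim e^{bw/q}$ as $w\to-\infty$. Hence $q=-1$, and the stated identity holds with $\delta=-b$. Conversely, that identity gives
$$\phi(y+\delta/2)F(c+y)=\phi(y-\delta/2)F(c-y),$$
so $\mathcal N_1$ is not identifiable.

Finally, we verify the comparison with MDG. Clearly A implies A′. If B′ fails, then $1-F(z)\sim Ce^{-az^2-bz}$ with $a>0$ or $a=0<b$. For large $\theta_0$,
$$|F(\theta_0+z/2)-F(z)|\sim C'\exp\{-az^2/4-(a\theta_0+b/2)z\}$$
with $C'>0$ and $a\theta_0+b/2>0$. So B fails. ∎

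**Proof of Theorem 3.** (a) We have $\log\Phi(x)\sim-x^2/2$ as $x\to-\infty$, and $\log\Phi(x)\to0$ as $x\to+\infty$. Hence
$$y^{-2}\log\{\Phi(\alpha+\beta y)/\Phi(\alpha-\beta y)\}\to\beta|\beta|/2\qquad(y\to+\infty).$$
This proves the formula and identifies $\beta$. By Lemma A.4(a), equivalent triples with the same slope coincide.

(b) A finite $t$ mixture has $\log f(y)=O(\log|y|)$ as $|y|\to\infty$, so it lies in $\mathcal B$.

Now let $f$ be the density of $U+SZ$, with $S\ge\sigma>0$, and let $s_*\in(0,\infty]$ be the essential supremum of $S$. It suffices to show that $y^{-2}\log f(y)\to-1/(2s_*^2)$ as $|y|\to\infty$.

For $0<s<s_*$, choose $M$ such that the event $\{|U|\le M,\ s\le S\le M\}$ has probability $\eta>0$. Then
$$f(y)\ge\eta M^{-1}\phi\{(|y|+M)/s\},$$
which gives the lower bound on letting $s\uparrow s_*$.

If $s_*=\infty$, the upper bound holds because $f$ is bounded. Otherwise, for $0<\varepsilon<1$,
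$$f(y)\le\sigma^{-1}\left[P(|U|>\varepsilon|y|)+\exp\{-(1-\varepsilon)^2y^2/(2s_*^2)\}\right].$$
The probability is $O(e^{-t\varepsilon^2y^2})$ for every $t$. Letting $\varepsilon\downarrow0$ gives the upper bound.

(c) For the first claim, use Example 1 with $2t\tau^2<1$. For the second, let $f\in\mathcal N$ and $\beta\ne0$. By (A.1) and (A.4), the integrable function $p$ has the form (A.1), so $p\in\mathcal N^+$. With $P_1=\int p\in(0,1)$, the triple $(p/P_1,\Phi^{-1}(P_1),0)$ is equivalent to $(f,\alpha,\beta)$. ∎

**Proof of Theorem 4.** Two triples with densities in $\mathcal E$ are equivalent exactly when
$$f(1+\tilde\xi)=\tilde f(1+\xi)\quad\text{on }\mathbb C. \tag{A.5}$$

(a) At $\zeta=(i\pi-\alpha)/\beta$ we have $\xi(\zeta)=-1$ and $f(\zeta)\ne0$. So $\tilde\xi(\zeta)=-1$, that is, $\tilde\alpha+\tilde\beta\zeta=m\pi i$ for an odd integer $m$. Taking imaginary and real parts gives $\tilde\beta=m\beta$ and $\tilde\alpha=m\alpha$. Thus
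$$\tilde f=fL_m(\xi),\qquad L_m(x)=\frac{1+x^m}{1+x}.$$
For every odd $m$, $L_m$ is a Laurent polynomial that is positive on $(0,\infty)$. So $fL_m(\xi)$ is entire and positive on $\mathbb R$, and it is a density exactly when (2) holds.

Since $f=p(1+\xi)$, equation (2) says that $\int p\,\xi^m=\int p\,\xi$. The map $m\mapsto\int p\,\xi^m$ is strictly convex on the real interval where it is finite. Hence at most one $m\ne1$ satisfies (2).

(b) The entire function $f$ has countably many zeros, so (a) applies for all but countably many $\alpha$. Fix an odd $m\ne1$. If $m\ge3$, $L_m$ involves the powers $0,\ldots,m-1$, and it grows like $x^{m-1}$ as $x\to\infty$. If $m\le-1$, it involves the powers $m,\ldots,-1$, and it grows like $x^m$ as $x\to0$.

If the corresponding extreme power of $e^{-\beta Y}$ is not integrable, the left side of (2) is infinite for every $\alpha$. Otherwise all the powers involved are integrable, and the left side is a nonconstant Laurent polynomial in $e^{-\alpha}$. So each $m$ excludes only finitely many $\alpha$.

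(c) Let $\sigma^2$ be the unshared variance, and let $\tilde f\in\mathcal N_{\rm fin}$. By Lemma A.5, we may equate the terms in (A.5) whose exponents have quadratic coefficient $-1/(2\sigma^2)$. This gives
$$g(1+\tilde\xi)=h(1+\xi),$$
where $g$ is a single positive term and $h$ is a sum of $n\ge1$ linearly independent positive terms.

The right side has at least $n+1$ distinct exponents, since $\beta\ne0$ and nothing cancels. The left side has at most two. So $n=1$ and $\{g,g\tilde\xi\}=\{h,h\xi\}$, which means that $\tilde\xi=\xi$ or $\tilde\xi=1/\xi$.

The first case gives the original triple. The second gives $\tilde f=f/\xi$, a positive combination of normal densities. It is a density exactly when $E\exp(\alpha+\beta Y)=1$. ∎

**Proof of Theorem 5.** (a) Take two parameter sets with the same observed density, and let $\phi_{\mu,\sigma}$ denote the $N(\mu,\sigma^2)$ density. Subtracting the two expressions for $p$ gives
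$$\sum_{(\mu,\sigma)}\phi_{\mu,\sigma}\,w_{\mu,\sigma}=0,\qquad w_{\mu,\sigma}(y)=\pi F(\alpha+\beta y)-\tilde\pi F(\tilde\alpha+\tilde\beta y).$$
Here the coefficients are those of the component $(\mu,\sigma)$ in each model, and an absent component has weight zero.

Both links satisfy $F(-z)=1-F(z)$. So every $w_{\mu,\sigma}$ is a constant-coefficient combination of $1$ and a common finite family $u_1,\ldots,u_J$ as in Lemma A.6. By that lemma and the linear independence of the $\phi_{\mu,\sigma}$, every $w_{\mu,\sigma}$ vanishes identically. By positivity, the two models have the same pairs $(\mu,\sigma)$.

If $\beta\ne0$, the limits of $w_{\mu,\sigma}$ at $\pm\infty$ give $\pi=\tilde\pi$. Strict monotonicity of $F$ then gives $(\alpha,\beta)=(\tilde\alpha,\tilde\beta)$. If $\beta=0$, then $\tilde\beta=0$ and $\pi F(\alpha)=\tilde\pi F(\tilde\alpha)$.

When exactly one slope is zero, the constraint $\sum_k\pi_k=1$ determines the remaining weight, and hence the remaining intercept. When two slopes are zero, we can move a small amount of weight between those two groups and adjust their intercepts to keep each $\pi_kF(\alpha_k)$ fixed. This leaves $p$ unchanged.

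(b) Subtract the two expressions for $p$, and group the terms by the pair $(\alpha_k,\beta_k)$. Lemma A.6(b) shows that both models have the same pairs and the same functions $\pi_kf_k$. Integration then gives $\pi_k$ and $f_k$. ∎
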